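# Krieger's embedding theorem for one-sided shifts holds at half the entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-sided subshift that embeds properly in the one-sided full shift on $N$ symbols has entropy less than $\log N$, no more periodic points of each least period than the full shift, and at most $N$ preimages per point. We show that these conditions are not sufficient, even for mixing shifts of finite type. They become sufficient when $\log N$ is replaced by $\frac12\log N$, and this constant is optimal. We find the optimal constant for every bound on the number of preimages. We also give exact embedding criteria with no entropy hypothesis. In particular, an infinite minimal one-sided subshift embeds in an infinite mixing one-sided shift of finite type if and only if its preimage trees do.

## 1. Introduction

Write $h(X)$ for topological entropy and $q_n(X)$ for the number of points of least period $n$. Krieger [Kr] proved that a two-sided subshift $X$ with $h(X)<h(Y)$ embeds in a mixing shift of finite type (SFT) $Y$ if and only if $q_n(X)\le q_n(Y)$ for all $n$.

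Finding a one-sided counterpart is the *one-sided embedding problem*, Section 20 of Boyle's list of open problems [Bo]. There is an extra obstruction, since an embedding must inject the preimages of each point into the preimages of its image.

Fix $N\ge2$. Let $\Sigma_N$ be the one-sided full shift on $[N]=\{1,\dots,N\}$. Let $\deg X$ be the largest number of preimages in $X$ of a point of $X$. The periodic point condition is
$$q_n(X)\le q_n(\Sigma_N)\quad\text{for all }n\ge1.\tag{P}$$
In this notation, the basic case of the problem is the following.

**Question.** If a one-sided subshift $X$ satisfies (P), $\deg X\le N$ and $h(X)<\log N$, must it embed in $\Sigma_N$?

### Previous results

Williams [Wi] decided *conjugacy* of one-sided SFTs by total amalgamation. His method was applied to automorphisms by Boyle, Franks and Kitchens [BFK] and by Bleak and Olukoya [BO].

Krieger's theorem has recently been extended to multidimensional shifts [Me], to embeddings that factor through a cover [MMTW], and to classes of sofic targets [Kr2, MMW]. These results concern invertible systems. Their codes may use coordinates on both sides, so they do not give one-sided embeddings.

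I know of no earlier answer to the Question, and of no earlier positive theorem of this form, even at entropy zero.

### New results

Put $h_{N,k}=\frac12\log\big(k(N+1-k)\big)$, so that $h_{N,N}=\frac12\log N$.

**Theorem A.** *Let $1\le k\le N$.*

1. *A one-sided subshift $X$ with $\deg X\le k$ and $h(X)<h_{N,k}$ embeds in $\Sigma_N$ if and only if (P) holds. If $k\le N/2$, no entropy hypothesis is needed.*
2. *If $k>N/2$, there is an irreducible SFT $X$ with $\deg X=k$ and $h(X)=h_{N,k}$ that satisfies (P) with strict inequalities and does not embed in $\Sigma_N$. If $k\ge N/2+1$, in particular if $k=N$, there are also mixing examples with entropy less than $h_{N,k}+\varepsilon$, for every $\varepsilon>0$.*

So the answer to the Question is no for every $N\ge2$, and the exact threshold is $\frac12\log N$.

The obstruction involves *pairs* of preimage trees. Let $T_x$ be the rooted tree of iterated preimages of $x$ in $X$. An embedding of rooted trees is an injection preserving the root and the parent relation.

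**Definition.** $X$ is *$N$-separable* if $\deg X\le N$ and there is $K$ with the following property. For all $x,x'\in X$, equal or not, $T_x$ and $T_{x'}$ have embeddings in the full $N$-ary tree whose images share no vertex at depth $K$.

**Theorem B.** *Let $X$ be a one-sided subshift.*

1. *If $X$ is $N$-separable and satisfies (P), then $X$ embeds in $\Sigma_N$.*
2. *Suppose every orbit in $X$ contains a point with at most $N/2$ preimages in $X$. Then $X$ embeds in $\Sigma_N$ if and only if it is $N$-separable and satisfies (P).*
3. *Let $C_n$ be a single periodic orbit of length $n$. Then $X$ is $N$-separable if and only if $X\times C_n$ embeds in $\Sigma_N$ for some $n\ge2$. In that case it embeds for all large $n$.*

For minimal subshifts we can allow any mixing target.

**Theorem C.** *Let $X$ be an infinite minimal one-sided subshift and $Y$ an infinite mixing one-sided SFT. Then $X$ embeds in $Y$ if and only if each tree $T_x$, $x\in X$, embeds in some tree $T_y$, $y\in Y$. In particular, $X$ embeds in $\Sigma_N$ if and only if $\deg X\le N$.*

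These results do not give a criterion for every source and target. Separability is not necessary in general, since $\Sigma_N$ itself is not $N$-separable. Moreover, Proposition 7.2 shows that Theorem A does not extend to all mixing targets with any fixed fraction in place of $\frac12$.

### Method

Bleak and Olukoya [BO, §4] build one-sided conjugacies in two moves. They split states of an automaton into "shadow states" that remember more of the past. They then permute the edge labels at one state, in response to the labels at another, until the two states collapse.

We use the same moves to make two runs *diverge*. Our strategies are trees of shadow states, and Lemma 3.1 is the analogue of their discriminant permutation. They allow a code that cannot look ahead to send a recognisable signal whatever its input does. The use of markers, and the separate treatment of periodic stretches, follow Krieger [Kr].

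## 2. Preliminaries

As in [BO], one-sided sequences are written $x=\cdots x_{-2}x_{-1}x_0$, and $\sigma$ deletes the last letter. A one-sided subshift is a nonempty closed set $X$ of such sequences over a finite alphabet, with $\sigma X\subseteq X$. Surjectivity is not assumed.

The preimages of $x$, or its *children*, are the points $xa\in X$. Thus $T_x$ is the tree of words $u$ with $xu\in X$. Let $\mathcal L(X)$ be the set of words occurring in $X$, and $\mathcal L_n(X)$ the set of those of length $n$. Each such word is a suffix of a point of $X$. The one-sided edge shift of a graph is its set of left-infinite paths.

Let $\hat X$ be the set of bi-infinite sequences all of whose left rays lie in $X$. The periodic points of $X$ and $\hat X$ correspond bijectively. We will use the bound
$$q_n(\Sigma_N)\ge N^n-2N^{n/2}.\tag{1}$$

A *code* is a continuous shift-commuting map $\phi$. The letter $\phi(x)_t$ depends on a bounded window of $x$ ending at $t$, so the same rule defines $\phi$ on $\hat X$. An *embedding* is an injective code. A code is *resolving* if it is injective on the children of each point.

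**Lemma 2.1.** *Let $\phi$ be a resolving code on $X$.*

(a) *Two points of $X$, or of $\hat X$, that have the same image and agree on a left ray are equal.*

(b) *If $\phi$ is injective on $\hat X$, then it is injective on $X$.*

*Proof.* For (a), a first disagreement would give two children of one point with the same image.

For (b), suppose $x\ne x'$ in $X$ have the same image. By (a), they differ at positions $t_j\to-\infty$. Translate $t_j$ to $0$ and pass to a limit. This gives two points of $\hat X$ that differ at $0$ and have the same image. ∎

**Lemma 2.2.** *Fix $D$. Say that a word $w$ is controlled by $x\in X$ if $wu\in\mathcal L(X)$ and $|u|\le D$ imply $xu\in X$.*

(a) *Every sufficiently long suffix of $x$ is controlled by $x$.*

(b) *For all large $r$, every $w\in\mathcal L_r(X)$ is controlled by some point of $X$.*

*Proof.* If $xu\notin X$, then by closedness $wu\notin\mathcal L(X)$ for all long suffixes $w$ of $x$. There are finitely many $u$, so (a) follows.

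For each $x$, choose a suffix $w_x$ controlled by $x$. Finitely many of the corresponding cylinders cover $X$. For large $r$, every word of $\mathcal L_r(X)$ therefore ends in some $w_x$. ∎

## 3. Separating two trees

Let $G$ be a directed graph, possibly infinite, with out-degrees at most $N$. Write $\tau$ for the terminal vertex of an edge or path. A *labelling at $u$* is an injection from the set of edges leaving $u$ to $[N]$.

Define relations $R_0\subseteq R_1\subseteq\cdots$ on the vertices. Put $R_0=\varnothing$. Put $(u,v)\in R_{m+1}$ if there are labellings $\alpha$ at $u$ and $\beta$ at $v$ such that
$$\alpha(e)=\beta(f)\ \Longrightarrow\ (\tau e,\tau f)\in R_m.\tag{2}$$
The two labellings may differ when $u=v$. For a graph of constant out-degree $N$, the same recursion started from the diagonal gives the amalgamation sequence of [Wi, BO].

An embedding of a tree in the $N$-ary tree consists of a labelling at the root together with embeddings of the subtrees below it. In (2), each edge is paired with at most one other. By induction, $(u,v)\in R_m$ if and only if the trees of paths from $u$ and from $v$ embed in the $N$-ary tree with no common vertex at depth $m$. This property depends only on the first $m$ levels, and it passes to subtrees with the same roots.

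Call $G$ *$N$-separable* if some $R_K$ contains all pairs. For the graph with vertex set $X$ and edges $x\to xa$, this is the definition in Section 1.

The key observation is that one of the two labellings in (2) can be prescribed.

**Lemma 3.1.** *If $(u,v)\in R_{m+1}$, then for every labelling $\beta$ at $v$ there is a labelling $\alpha$ at $u$ satisfying (2).*

*Proof.* Let $\alpha_0,\beta_0$ satisfy (2). Choose a permutation $\pi$ of $[N]$ with $\pi\circ\beta_0=\beta$, and take $\alpha=\pi\circ\alpha_0$. ∎

Let $P_m(u)$ be the number of paths of length $m$ from $u$.

**Lemma 3.2.** *Suppose all out-degrees are at most $k\le N$, and put $c=k(N+1-k)$. If $P_m(u)P_m(v)<c^m$, then $(u,v)\in R_m$.*

*Proof.* We use induction on $m$. For $m=0$ the hypothesis reads $1<1$, so there is nothing to prove.

For $m\ge1$, list the edges $e_1,e_2,\dots$ leaving $u$ in nonincreasing order of $P_{m-1}(\tau e_i)$. List the edges $f_1,f_2,\dots$ leaving $v$ in the same way. Then
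$$P_{m-1}(\tau e_i)\le P_m(u)/i,\qquad P_{m-1}(\tau f_j)\le P_m(v)/j.$$
Put $\alpha(e_i)=i$ and $\beta(f_j)=N+1-j$. If these labels agree, then $i+j=N+1$ and $i,j\le k$. Hence $N+1-k\le i\le k$, and $ij\ge c$ by concavity. Therefore
$$P_{m-1}(\tau e_i)\,P_{m-1}(\tau f_j)<c^{m-1},$$
and (2) holds with $R_{m-1}$ by induction. ∎

**Proof of Theorem A(1), assuming Theorem B(1).** Condition (P) is clearly necessary. For $x\in X$ we have $P_m(x)\le|\mathcal L_m(X)|$. If $h(X)<\frac12\log c$, then $|\mathcal L_K(X)|^2<c^K$ for some $K$, so $X$ is $N$-separable by Lemma 3.2. If $k\le N/2$, any two points have labellings with disjoint ranges, so $R_1$ contains all pairs. In both cases Theorem B(1) applies. ∎

**Lemma 3.3.** *An $N$-separable subshift embeds in the one-sided edge shift of a finite $N$-separable graph.*

*Proof.* Let $K$ witness separability, and take $r$ from Lemma 2.2(b) with $D=K$. Let $G$ have vertex set $\mathcal L_{r+K}(X)$ and edge set $\mathcal L_{r+K+1}(X)$, each edge running from its prefix to its suffix. The higher block code embeds $X$ in the edge shift of $G$.

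Let $v$ be a vertex, and let its length-$r$ suffix $w$ be controlled by $x$. A path of length at most $K$ from $v$ is determined by the word $u$ that it appends. Its terminal vertex ends in $wu$, so $xu\in X$. Thus the first $K$ levels of the path tree of $v$ embed in $T_x$. It follows that $G$ has out-degrees at most $N$ and that $R_K$ contains all pairs of its vertices. ∎

## 4. Proof of Theorem B(1)

By Lemma 3.3, we may assume that $X$ consists of paths in a finite graph $G=(V,E)$ for which $R_K=V\times V$.

### 4.1. Replies and strategies

Let $\rho(u,v)\in\{1,\dots,K\}$ be the least $m$ with $(u,v)\in R_m$. By Lemma 3.1, for every $u$, $v$ and labelling $\beta$ at $v$, we can fix a labelling $\alpha$ at $u$ such that
$$\alpha(e)=\beta(f)\ \Longrightarrow\ \rho(\tau e,\tau f)<\rho(u,v).$$
Call $\alpha$ the *reply at $u$ to $(v,\beta)$*. Since $\rho$ cannot decrease $K$ times, we have:

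> **(∗)** Two paths of length $K$ cannot receive the same label word if, at every step, the first is labelled by the reply to the current vertex and labelling of the second.

A *strategy of length $n$* assigns a labelling $\lambda_\gamma$ at $\tau\gamma$ to every path $\gamma$ of length less than $n$, including the empty path at each vertex. The *output* of a path $e_0e_1\cdots$ of length at most $n$ is the word whose $i$-th letter is $\lambda_{e_0\cdots e_{i-1}}(e_i)$. A path is determined by its initial vertex and its output.

Strategies can be concatenated: apply the first, then apply the second to the rest of the path.

Since $(u,u)\in R_K$, the path tree of $u$ has two embeddings that are disjoint at depth $K$. Any given word of length $K$ is omitted by one of them. Hence:

> **(∗∗)** For every $w\in[N]^K$, some strategy of length $K$ never outputs $w$.

The same two embeddings give $P_K(u)\le N^K/2$. With $\theta=2^{-1/K}N<N$, it follows that $P_n(u)\le2\theta^n$ for all $n$. In particular,
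$$\#\{x\in X:\sigma^nx=x\}\le2|V|\theta^n.\tag{3}$$

Fix a *default* labelling $\delta_v$ at each vertex $v$.

### 4.2. An avoidable background

Let $\mathcal W$ be a set of words over $[N]$ that is closed under taking subwords. Call $\mathcal W$ *avoidable* if, for some $g\ge1$, there is a strategy of length $g$ under which no path of length $g$ has output in $\mathcal W$. By concatenation, finite unions of avoidable sets are avoidable.

**Lemma 4.1.** *There are an injective shift-commuting map $\psi$ from the periodic points of $\hat X$ to $[N]^{\mathbb Z}$, and an avoidable set $\mathcal W$, such that $\mathcal W$ contains the default label of every finite path and every subword of every $\psi(p)$.*

*Proof.* We exhibit three kinds of avoidable set.

*(i) The default labels of paths.* Use $|V|$ blocks of $K$ steps, one block for each vertex $v$. Suppose a step lies in the block of $v$, and the output so far is $y$. There is at most one path $\gamma'$ from $v$ with default label $y$. If it exists, use the reply to $(\tau\gamma',\delta_{\tau\gamma'})$. Otherwise use the default labelling. By (∗), the full output is not the default label of a path from any $v$.

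*(ii) The subwords of one sequence $z$ of period $n$.* Use $n$ blocks of $K$ steps. In block $i$, where $0\le i<n$, use (∗∗) to omit $z_{[i+iK,\,i+(i+1)K)}$. The full output then differs from $z_{[i,\,i+nK)}$ for every $i$.

*(iii) For $b>2K$, the set $\mathcal W_b$ of words in which every subword of length $3b$ contains $1^{2K}$.* Repeat a strategy that omits $1^K$ until the total length is at least $3b$. The output does not contain $1^{2K}$, so it is not in $\mathcal W_b$.

Choose $b$ so large that $\mu=N^{1-2K/b}$ exceeds both $\theta$ and $\sqrt N$. For $n\ge b$, consider the words $y_0\cdots y_{n-1}$ with $y_i=1$ whenever $(i\bmod b)<2K$. There are at least $N^{-2K}\mu^n$ of them.

In the periodic repetition of such a word, copies of $1^{2K}$ start with gaps less than $2b$. So all subwords of the repetition lie in $\mathcal W_b$. At most $2N^{n/2}$ of these repetitions have least period less than $n$. By (3), for all large $n$ there are at least $q_n(X)$ points of least period $n$ with all subwords in $\mathcal W_b$.

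For those $n$, define $\psi$ orbit by orbit with values among these points. For the finitely many remaining $n$, define $\psi$ using (P). Let $\mathcal W$ be the union of the set (i), the set $\mathcal W_b$, and the sets (ii) for the finitely many remaining values of $\psi$. ∎

Fix $\psi$, $\mathcal W$, and a strategy $\mathsf A$ of length $g$ that avoids $\mathcal W$.

### 4.3. A signal

The next strategy reveals both its starting time and its starting vertex. It does so by replying to copies of itself.

**Lemma 4.2.** *There is a strategy $\mathsf S$ of some length $\ell\ge3g$ with the following properties.*

(S1) *It begins with three consecutive copies of $\mathsf A$.*

(S2) *Let $\gamma,\gamma'$ be paths of length $\ell$ with outputs $y,y'$. If $y_{[j,\ell)}=y'_{[0,\ell-j)}$ for some $0\le j<3g$, then $j=0$ and the two paths have the same initial vertex.*

*Proof.* Order $V$ linearly. The first $3g$ steps are prescribed by (S1). After them, allot a block of $K$ steps to each pair $(j,v)$ with $0\le j<3g$ and $v\in V$.

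Define $\lambda_\gamma$ by induction on $n=|\gamma|$ and, for fixed $n$, on the initial vertex $u$ of $\gamma$. At this stage the outputs of all paths of length at most $n$ are already defined. Let $y$ be the output of $\gamma$, and let step $n$ belong to the block of $(j,v)$. Suppose that

- $j>0$ or $v<u$, and
- some path $\gamma'$ from $v$, of length $n-j$, has output $y_{[j,n)}$.

Then $\gamma'$ is unique, and the first condition ensures that $\lambda_{\gamma'}$ is already defined. Let $\lambda_\gamma$ be the reply to $(\tau\gamma',\lambda_{\gamma'})$. In all other cases use the default labelling.

Now take $\gamma,\gamma',j$ as in (S2), with initial vertices $u,v$, and suppose the conclusion fails. If $j=0$, we may assume $v<u$ by symmetry. Throughout the block of $(j,v)$, step $n$ of $\gamma$ is labelled by the reply to step $n-j$ of $\gamma'$, and the two labels agree. This contradicts (∗). ∎

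### 4.4. Markers

Put $L=2\ell$. We use the following consequence of the Fine–Wilf theorem [FW].

> **(FW)** Two bi-infinite sequences with periods less than $L$ that agree at $2L$ consecutive positions are equal.

We also use Krieger's marker lemma ([Kr]; [LM, Lemma 10.1.8]). It assigns to each $x\in E^{\mathbb Z}$ a set $M(x)\subseteq\mathbb Z$ of *markers*, by a shift-invariant rule with a bounded window, so that:

- distinct markers are at least $L$ apart;
- if $(t-L,t+L)$ contains no marker, then $x_{[t-L,t+L]}$ has a period less than $L$.

Translate all markers to the right by a sufficiently large constant. We then have:

(M1) Whether $t\in M(x)$ depends only on a bounded window of $x$ strictly before $t$.

(M2) Distinct markers are at least $L$ apart.

(M3) If some left ray contains no marker, then $x$ agrees on a left ray with a sequence of period less than $L$.

For (M3), note that every window of length $2L+1$ far enough to the left extends to a sequence of period less than $L$. By (FW), consecutive windows extend to the same sequence.

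By (M1), markers are also defined for one-sided points.

### 4.5. The code

Let $\mathcal P$ be the finite set of points of $\hat X$ of least period less than $L$. Let $x$ belong to $X$ or $\hat X$, and put $v_t=\tau(x_{t-1})$. Define a labelling $\lambda_t$ at $v_t$ by the following three exclusive cases.

- **Signal time.** There is a marker $m$ with $m\le t<m+\ell$. Use the labelling that $\mathsf S$ assigns to the path $x_{[m,t)}$ from $v_m$.
- **Periodic time.** There is no marker in $(t-3L,t]$, and $x_{[t-3L,t)}=p_{[t-3L,t)}$ for some $p\in\mathcal P$. By (FW), $p$ is unique. Use $\delta_{v_t}$ followed by the transposition of $\delta_{v_t}(p_t)$ and $\psi(p)_t$ (the identity if these coincide). Thus $\lambda_t(p_t)=\psi(p)_t$.
- **Default time.** Otherwise use $\delta_{v_t}$.

Put $\phi(x)_t=\lambda_t(x_t)$. The injection $\lambda_t$ is determined, shift-invariantly, by a bounded window strictly before $t$. So $\phi:X\to\Sigma_N$ is a resolving code. By Lemma 2.1(b), it remains to prove that $\phi$ is injective on $\hat X$.

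**Claim 1.** *Let $x\in\hat X$, and let $I$ be an interval of $3g$ positions containing no signal time. Then the output on at least one of the three consecutive length-$g$ blocks of $I$ lies in $\mathcal W$.*

This is clear if all times in $I$ are default times. Otherwise let $s\le s'$ be the first and last periodic times in $I$, with associated points $p,p'$.

Since $s'-s<L$, the windows $[s-3L,s)$ and $[s'-3L,s')$ share at least $2L$ positions. So $p=p'$. Hence $x$ agrees with $p$ on $[s-3L,s')$, and there is no marker in $(s-3L,s']$. Every time in $[s,s']$ is therefore periodic, and $\phi(x)$ agrees with $\psi(p)$ on $[s,s')$.

One of the three blocks contains neither $s$ nor $s'$. It either consists of default times or lies inside $(s,s')$. In both cases its output is in $\mathcal W$. This proves Claim 1.

Now let $x,x'\in\hat X$ have the same image. Primes denote the data of $x'$.

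**Claim 2.** *We have $M(x)=M(x')$, and $v_m=v'_m$ at every marker $m$.*

Let $m\in M(x)$. By (S1), none of the three blocks of $[m,m+3g)$ has output in $\mathcal W$. By Claim 1, this interval contains a signal time of $x'$. So there is $m'\in M(x')$ with
$$m-\ell<m'<m+3g.$$
By the same argument, there is $m''\in M(x)$ with $m'-\ell<m''<m'+3g$. Then $|m''-m|<2\ell=L$, so $m''=m$ by (M2). Consequently $|m-m'|<3g$.

Apply (S2) to $x_{[m,m+\ell)}$ and $x'_{[m',m'+\ell)}$, taking the one that starts first as $\gamma$. This gives $m=m'$ and $v_m=v'_m$. Symmetry completes the proof of Claim 2.

**Claim 3.** *We have $x=x'$.*

Suppose first that there are markers arbitrarily far to the left. Fix a marker $m$ and a time $t\ge m$, and assume inductively that $x_{[m,t)}=x'_{[m,t)}$.

The labelling $\lambda_t$ is determined by $M(x)$, $v_m$ and $x_{[m,t)}$. Indeed, a signal in progress at $t$ starts at or after $m$. Also, if $(t-3L,t]$ contains no marker, then $[t-3L,t)\subseteq[m,t)$. Claim 2 therefore gives $\lambda_t=\lambda'_t$. Since the outputs agree and $\lambda_t$ is injective, $x_t=x'_t$. So $x$ and $x'$ agree from every marker onward, and $x=x'$.

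Otherwise some left ray contains no marker. By (M3), $x$ and $x'$ agree on left rays with periodic sequences $p$ and $p'$ respectively. These lie in $\mathcal P$, because $\hat X$ is closed and shift-invariant. Far to the left, the common output equals both $\psi(p)$ and $\psi(p')$. Hence $\psi(p)=\psi(p')$, and so $p=p'$. Now Lemma 2.1(a) gives $x=x'$.

This proves Theorem B(1), and with it Theorem A(1). ∎

## 5. Proof of Theorem B(2) and B(3)

**Proof of B(2).** It remains to show that $X$ is $N$-separable if it embeds. All the conditions are conjugacy invariant, so assume $X\subseteq\Sigma_N$.

Call a word $w$ *narrow* if at most $N/2$ letters $a$ satisfy $wa\in\mathcal L(X)$. By Lemma 2.2(a), a point with at most $N/2$ children has a narrow suffix. So every point of $X$ contains a narrow word. By compactness, there is $D$ such that every word of $\mathcal L_D(X)$ contains a narrow word. A word with a narrow suffix is narrow, so every word of $\mathcal L_D(X)$ has a narrow prefix.

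Fix $x,x'\in X$. Consider words $w$ with $|w|\le D$ such that $xw,x'w\in X$ and no proper prefix of $w$ is narrow. We show by downward induction on $|w|$ that
$$(xw,x'w)\in R_{D+1-|w|}.$$
If $w$ is narrow, both points have at most $N/2$ children, so the pair lies in $R_1$. If $w$ is not narrow, then $|w|<D$. Label each edge by the letter it appends. Equal labels lead to pairs $(xwa,x'wa)$, to which the inductive hypothesis applies.

Taking $w$ empty gives $(x,x')\in R_{D+1}$. ∎

**Proof of B(3).** The subshifts $X$ and $X\times C_n$ have the same preimage trees.

Suppose $X$ is $N$-separable. We have $q_j(X\times C_n)=0$ for $j<n$. For $j\ge n$, the bound (3), whose proof did not use (P), gives $q_j(X\times C_n)\le2|V|j\theta^j$. By (1), $X\times C_n$ satisfies (P) for all large $n$. It then embeds by B(1).

Conversely, suppose $X\times C_n$ embeds for some $n\ge2$. Then $\deg X\le N$. The images $Z_i$ of the sets $X\times\{i\}$, $i\in C_n$, are disjoint and compact. So there is $K$ such that points of different $Z_i$ have different suffixes of length $K$.

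Given $x,x'$, choose $i\ne i'$, and let $z,z'$ be the images of $(x,i)$ and $(x',i')$. The embedding identifies $T_x$ and $T_{x'}$ with trees of words appended to $z$ and $z'$. A common word $w$ of length $K$ would give points $zw$ and $z'w$ in different sets $Z_j$. This is impossible, so $X$ is $N$-separable. ∎

## 6. Sharpness: proof of Theorem A(2)

**Lemma 6.1.** *Let $G$ have vertex set $\mathbb Z/2m$ and $n_i\ge1$ edges from $i$ to $i+1$. If $n_i+n_{i+m}>N$ for all $i$, then the one-sided edge shift of $G$ does not embed in $\Sigma_N$.*

*Proof.* Suppose it embeds, and let $Z_i$ be the image of the set of paths ending at $i$. These sets are disjoint and compact. So for some $K$, points of different $Z_i$ have different suffixes of length $K$.

If $z\in Z_i$ and $z'\in Z_{i+m}$, then $n_i$ letters extend $z$ into $Z_{i+1}$, and $n_{i+m}$ letters extend $z'$ into $Z_{i+m+1}$. Some letter does both. Starting in $Z_0$ and $Z_m$ and repeating this $K$ times gives points of $Z_K$ and $Z_{K+m}$ with the same suffix of length $K$, a contradiction. ∎

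For $N\ge3$, the matrix $\begin{pmatrix}0&N\\1&0\end{pmatrix}$ already answers the Question. Its edge shift has degree $N$ and entropy $\frac12\log N$. It satisfies (P): it has no odd periods, $q_2=2N\le N^2-N$, and $q_n\le2N^{n/2}\le N^n-2N^{n/2}$ for $n\ge4$.

In general, let $k>N/2$. Put $k'=N+1-k\le k$ and $c=kk'$, and take $m$ large.

*The irreducible example.* Put $n_i=k$ for $0\le i<m$, and $n_i=k'$ for $m\le i<2m$. The degree is $k$ and the spectral radius is $\sqrt c$. By Lemma 6.1, the edge shift does not embed.

*The mixing example.* Suppose $k\ge N/2+1$. Put
$$n_0=k-1,\qquad n_i=k\ \ (1\le i\le m),\qquad n_i=k'\ \ (m<i<2m).$$
Lemma 6.1 applies, because $n_0+n_m=2k-1>N$. Now add one edge from $0$ to $2$. The new edge shift contains the old one, so it does not embed either. It has degree $k$. It is mixing, since the graph is strongly connected and has cycles of lengths $2m$ and $2m-1$.

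A path of length $2m-1$ from a given vertex follows one of at most two vertex itineraries, and leaves each vertex at most once. So there are at most $2kc^m$ such paths. The spectral radius is therefore at most $(2kc^m)^{1/(2m-1)}$, which tends to $\sqrt c$ as $m\to\infty$.

*Periodic points.* We have $\sqrt c\le(N+1)/2\le3N/4$. So for large $m$, both examples have spectral radius at most $4N/5$. Both have $q_n=0$ for $n<2m-1$. For $n\ge2m-1$, bounding the trace by the eigenvalues gives
$$q_n\le2m(4N/5)^n\le(n+1)(4N/5)^n<N^n-2N^{n/2},$$
provided $m$ is large. By (1), (P) holds with strict inequalities. ∎

## 7. Other mixing targets

### 7.1. Proof of Theorem C

An embedding $\phi$ maps $T_x$ into $T_{\phi(x)}$, so the condition is necessary. We prove that it is sufficient.

Since $X$ is minimal, $\sigma$ is onto, and every word of $\mathcal L(X)$ occurs with bounded gaps in every point. Since $X$ is also infinite, it has no periodic points. Hence, for each $n$, distinct occurrences of any sufficiently long word are more than $n$ apart. Otherwise $X$ would contain arbitrarily long words of period at most $n$, and so a periodic point.

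**Lemma 7.1.** *For every $n\ge1$, there are arbitrarily long $w\in\mathcal L(X)$ for which exactly one word $u$ of length $n$ satisfies $wu\in\mathcal L(X)$.*

*Proof.* By Lemma 2.2(a), it suffices to find a point with exactly one descendant at depth $n$. Suppose every point has at least two. Choose $w_0u_0\in\mathcal L(X)$ with $|u_0|=n$ and with occurrences of $w_0$ more than $n$ apart.

Starting from any point, append letters while staying in $X$. Whenever the current point ends in $w_0$, append a word of length $n$ other than $u_0$. No new occurrence of $w_0$ ends during those $n$ steps. This produces arbitrarily long words of $\mathcal L(X)$ that omit $w_0u_0$, contradicting minimality. ∎

Given such $w$ and $u$, call $t$ a *cut* of $x$ if $w$ ends at position $t-1$, and call $[t,t+n)$ a *forced block*. Since $\sigma$ is onto, the letter at each position of a forced block is the only one that can follow the preceding ray.

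Present $Y$ as the edge shift of a primitive graph $H$. Choose $n_0\ge1$ so that any two vertices of $H$ are joined by a path of length $n_0$, and fix one such path for each ordered pair.

**Step 1: a resolving code.** Take $w,u$ from Lemma 7.1 with $|u|=n_0$ and with cuts more than $n_0$ apart. Let $D$ bound the gaps between cuts, and take $r$ from Lemma 2.2(b).

By that lemma and the hypothesis, for each $c\in\mathcal L_r(X)$ there are a vertex $v(c)$ of $H$ and an embedding $\iota_c$ of the tree
$$\{s:|s|\le D,\ cs\in\mathcal L(X)\}$$
into the tree of paths from $v(c)$.

For a cut $t$ of $x$, let $c_t$ be the length-$r$ suffix of the point $x_{(-\infty,t)}u\in X$. It depends only on letters before $t$. For consecutive cuts $t<t'$, define the output as follows.

- On $[t+n_0,t')$, write the path $\iota_{c_t}(x_{[t+n_0,t')})$.
- On $[t',t'+n_0)$, write the fixed path from the end of the preceding path to $v(c_{t'})$.

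Tree embeddings respect prefixes, so the output at each position depends on a bounded window ending there. We obtain a code $\phi_0:X\to Y$. It is resolving: outside forced blocks because each $\iota_c$ is injective, and inside them because there is only one child.

**Step 2: an embedding.** Choose $r_0$ so that $x_{[t-r_0,t]}$ determines $\phi_0(x)_t$, and so that $x_{[t-r_0,t)}$ and $\phi_0(x)_t$ together determine $x_t$. The second requirement holds for large $r_0$ by compactness, since $\phi_0$ is resolving.

The image $\phi_0(X)$ is minimal. The shift $Y$ is not, since it is infinite and has a periodic point. So some path $z$ of $H$ does not occur in $\phi_0(X)$.

Put $n=2n_0+|z|$. Take new words $w,u$ from Lemma 7.1 with $|u|=n$, with $|w|\ge r_0+|z|$, and with cuts more than $4n$ apart. From now on, cuts and forced blocks refer to these words.

For $x\in\hat X$ and any cut $t$, the word $\phi_0(x)_{[t-|z|,\,t+n)}$ is one fixed word $\xi\eta$, where $|\xi|=|z|$ and $|\eta|=n$. Choose a path $\eta'$ of length $n$ that contains $z$ and has the same endpoints as $\eta$. Define $\phi$ by writing $\eta'$ instead of $\eta$ on every forced block. Since a cut is determined by the letters before it, this defines a code $X\to Y$. It is resolving, since $\phi_0$ was changed only where there is a single child.

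Let $x\in\hat X$. Every occurrence of $z$ in $\phi(x)$ meets a forced block, so it ends in $[t,t+2n)$ for some cut $t$. Endpoints belonging to the same cut are less than $2n$ apart. Endpoints belonging to different cuts are more than $2n$ apart. The first endpoint belonging to $t$ is $t+j$, where $j$ depends only on the word $\xi\eta'$. Hence $\phi(x)$ determines the cuts of $x$.

Suppose $x,x'\in\hat X$ have the same image. They have the same cuts, and both read $w$ just before each cut. They then agree at every later position, by induction: inside forced blocks both read $u$, and outside them the choice of $r_0$ applies. Cuts occur arbitrarily far to the left, so $x=x'$. By Lemma 2.1(b), $\phi$ is an embedding. ∎

### 7.2. No fraction of the entropy works for all targets

Without minimality, the tree and periodic point conditions can fail to suffice however small $h(X)/h(Y)$ is.

**Proposition 7.2.** *For every prime $p\ge5$, there is a mixing one-sided SFT $Y$ in which every point has exactly $p$ preimages, with $h(Y)=\log p$ and $q_n(Y)\ge2^n$ for all $n$, such that $\Sigma_2$ does not embed in $Y$.*

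*Proof.* We use the classical affine polarity graph. Its vertex set is $\mathbb F_p^2$, and it has one edge $(a,b)\to(c,d)$ when $b+d=ac$. Every out-degree is $p$, and there are $p$ loops. Two distinct vertices have exactly one common out-neighbour if their first coordinates differ, and none otherwise. Hence the adjacency matrix $A$, which is symmetric, is primitive. Let $Y$ be the edge shift.

We have $A^2=pI+J-B$, where $J$ is the all-ones matrix and $B$ records equality of first coordinates. So $A$ has the simple eigenvalue $p$, and its other eigenvalues lie in $\{0,\pm\sqrt p\}$. Since $\operatorname{tr}A=p$, the two signs have equal multiplicity. Thus $\operatorname{tr}A^n\ge p^n$.

There are no parallel edges, so $\operatorname{tr}A^d\le p^2\cdot p^{d-1}$. Consequently $q_1(Y)=p$, while $q_n(Y)\ge p^n-p$ for $n=2,3$, and $q_n(Y)\ge p^n-2p^{n/2+1}$ for $n\ge4$. Each of these bounds is at least $2^n$.

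Suppose $\phi:\Sigma_2\to Y$ is an embedding, and let $v(x)$ be the terminal vertex of $\phi(x)$. Then $v(x1)$ and $v(x2)$ are distinct out-neighbours of $v(x)$. Let $j$ be least such that $v(x)$ depends only on the last $j$ letters of $x$. Since $v$ is not constant, $j\ge1$.

Choose $x,x'$ that share their last $j-1$ letters and have $v(x)\ne v(x')$. Then $v(xa)=v(x'a)$ for $a=1,2$. So two distinct vertices have two common out-neighbours, a contradiction. ∎
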